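\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Stable holes and unstable fingers in a vibrated shear-thickening sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact time-periodic circular holes in a vertically vibrated
shear-thickening layer, using the inertialess thin-sheet equations for a
free-slip base, and analyze their linear stability in every azimuthal mode.
For a class of Wyart-Cates suspensions close to shear jamming, the holes are
stable, have a selected depth, and coexist with a stable flat surface. The same
layer supports raised columns of selected height, but these are unstable in
every mode that distorts their outline. We also show that, in three-dimensional
creeping flow without capillarity, rapid sinusoidal vibration can hold up a
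deformed surface only if the dissipated power somewhere falls as the load
rises.
\end{abstract}

\maketitle

Gravity levels a liquid, and one expects it to do so even when an oscillation
of zero mean is added. Merkt \emph{et al.}\ found an exception: a crater blown
into a vibrated cornstarch suspension can become a circular hole that survives
for more than $10^5$ cycles~\cite{merkt}. Fingers also rise from the layer, but
they eventually fall. Those authors attributed the holes to shear thickening,
and left open how either structure is supported.

Related holes have since been seen in other suspensions~\cite{ebata,kann} and
in emulsions~\cite{falcon}. Deegan showed with a reduced model that a
hysteretic rheology can drive motion against the mean force~\cite{deegan}. Hou
and Peterson~\cite{hou} obtained such a reversal in simple shear and in uniform
falling films from the nonmonotonic flow curve of Wyart and Cates~\cite{wc}.
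The rectification idea used below comes from these two papers. Particle
simulations with a memory term produce fingers~\cite{ozgen}, and heaps have
been modeled with a switching slip condition~\cite{heap}. To our knowledge, no
persistent hole has been derived as a solution of continuum equations for these
fluids and shown to be stable.

Here we do so for a thin sheet. Theorem~1 gives a condition that the rheology
must meet in any geometry. Theorem~2 gives a stability test for exact circular
solutions, and shows that a single sign separates holes from fingers.
Theorem~3, the main result, verifies the test for a class of Wyart-Cates
suspensions and gives the depth of the hole in closed form. The model is an
idealization of the experiment, and we set out its limits at the end.

\emph{Model.} In the frame of the container, gravity is
$G(t)=g+a\cos 2\pi ft$. Inertia and surface tension are neglected throughout.
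The fluid is incompressible with density $\rho$, and its shear rate is a
function $\dot\gamma=F(\sigma)$ of the stress. We take $F$ to be odd, $C^2$,
and positive for $\sigma>0$. The viscosity $\eta=\sigma/F$ is nondecreasing in
$|\sigma|$ and equals $\eta_0$ for $|\sigma|\le\sigma_c$. Stress is measured in
units of $\sigma_c$ and time in units of $\eta_0/\sigma_c$. The logarithmic
slope
\begin{equation}
s=\sigma F'/F\le 1
\end{equation}
is negative on the middle branch of an S-shaped flow curve.

Consider an unbounded layer of undisturbed depth $H$ on a free-slip base. Let
$yH$ be the local depth, $\mathbf u$ the horizontal velocity, and
$b=\rho GH/\sigma_c$. On horizontal scales large compared with $H$, the
standard thin-sheet equations~\cite{sheet} are
\begin{gather}
\partial_t y+\nabla\cdot(y\mathbf u)=0,\qquad \nabla\cdot\mathsf N=0,
\label{sheet}\\
\mathsf N=2\mu(\mathsf D+\theta\mathsf I)-\tfrac12 by^2\,\mathsf I,
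\qquad \mu=y\eta .\label{N}
\end{gather}
Here $\mathsf D$ is the horizontal strain rate, $\theta=\nabla\cdot\mathbf u$,
and $\dot\gamma^2=2(\mathsf D:\mathsf D+\theta^2)$. Equation~(\ref{N}) is the
depth integral of the horizontal stress when the vertical normal stress is
hydrostatic. The wall of a hole is represented by a step in $y$ that moves with
the fluid. Velocity and traction are continuous across it.

\emph{Rectification.} Let $z=G/a$ and $z_0=g/a<1$, and let $\av{\cdot}$ denote
the average over a cycle. The values of $z$ have density
$P(z)=\pi^{-1}[1-(z-z_0)^2]^{-1/2}$ on $|z-z_0|<1$. For an odd function
$\Psi$,
\begin{equation}
\av{\Psi}=\int_0^\infty \Psi k\,dz,\qquad k(z)=P(z)-P(-z).
\end{equation}
Since $k=O(z)$ near zero, this formula also defines the average of $\Psi$ with
a singularity weaker than $|z|^{-2}$. The kernel $k$ is negative on
$(0,1-z_0)$ and positive on $(1-z_0,1+z_0)$.

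\textbf{Lemma.} \emph{Let $\Psi$ be odd, positive for $z>0$, and of zero mean.
If $w$ is a nondecreasing function of $|z|$, not constant on $(0,1+z_0)$, then
$\av{\Psi w}>0$. For nonincreasing $w$ the sign is reversed.}

Indeed, $\av{\Psi w}=\int\Psi\,[w-w(1-z_0)]\,k\,dz$, and the last two factors
change sign together.

The function $\Psi=1/z$ has zero mean, because the principal value of
$\int_0^\pi dt/(z_0+\cos t)$ vanishes for $|z_0|<1$~\cite{glauert}. Taking
$w=|z|^{n+1}$ in the Lemma shows that, for $n>-2$,
\begin{equation}
I_n=\av{|z|^n\sgn z}\quad\text{has the sign of } n+1. \label{In}
\end{equation}

The next statement concerns the full three-dimensional flow, with no-slip or
free-slip container walls. At high frequency the shape barely changes during a
cycle, and it drifts with the velocity averaged at fixed shape.

\textbf{Theorem 1.} \emph{For a given shape, suppose that the creeping flow is
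a continuous odd function of $G$, and let $W(|G|)$ be the dissipated power. If
$W$ is nondecreasing on $[0,a+g]$ and not identically zero, the averaged flow
lowers the center of mass. The shape is then not stationary.}

Dissipation equals the work done by gravity. Hence the volume integral of
$\rho$ times the vertical velocity is $-W/G$. The Lemma with $\Psi=1/z$ and
$w=W$ gives $\av{W/G}>0$, which proves the theorem. For $a\le g$ the
inequality is immediate.

Every increasing flow curve, however strongly it thickens, has nondecreasing
$W$. To see this, subtract the force balances at $G_1$ and $G_2$, multiply by
the velocity difference, and integrate. The result is
$(G_1-G_2)(W_1/G_1-W_2/G_2)\ge0$.

An S-shaped curve need not suffice either. In simple shear and in a falling
film the local stress is proportional to the drive and the local dissipation is
$\sigma F$, so reversal requires $s<-1$ somewhere. The flow curve of
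Ref.~\cite{hou} has
$\sigma F\propto[\sigma(1-e^{-\sigma^*/\sigma})+\epsilon\sigma]^2$, with
$\epsilon\ge0$ up to the shear-jamming concentration, and this increases with
$\sigma$. This proves the numerical finding of that paper that sinusoidal
forcing reverses the flow only above that concentration.

\emph{Hole dynamics.} Let the relative depth be $y(t)$ for $r<R(t)$ and $1$
outside. We call the disk a hole if $y<1$ and a finger if $y>1$, and put
$\varsigma=\sgn(1-y)$. Take a radial velocity
\begin{equation}
u=er\quad(r<R),\qquad u=eR^2/r\quad(r>R). \label{base}
\end{equation}
Inside, $\theta=2e$, the shear rate is $\sqrt3|\theta|$, and
$\mathsf N=(3\mu\theta-by^2/2)\mathsf I$ is uniform. Outside, the flow has no
divergence, so the layer stays flat.

The outer shear rate is at most $|\theta|$, smaller than the inner one by a
factor $\sqrt3$. The outer fluid can therefore remain Newtonian while the disk
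thickens. Its stresses are then
\begin{equation}
N_{rr}=-\frac{2eR^2}{r^2}-\frac b2,\qquad
N_{\varphi\varphi}=\frac{2eR^2}{r^2}-\frac b2, \label{outer}
\end{equation}
and they satisfy $\nabla\cdot\mathsf N=0$. Continuity of traction requires
\begin{equation}
(3\mu+1)\theta=-\tfrac12(1-y^2)\,b. \label{bal}
\end{equation}
From now on $\sigma$, $F$, $s$, $\mu$, and $\theta$ refer to the disk, and
$\sigma$ carries the sign of $b$. Then $\theta=-\varsigma F/\sqrt3$, and the
field equations reduce exactly to
\begin{gather}
3y\sigma+F(\sigma)=\tfrac{\sqrt3}{2}\,|1-y^2|\,b(t), \label{load}\\
\dot y=\varsigma yF(\sigma)/\sqrt3,\qquad yR^2=\text{const}. \label{ode}
\end{gather}
We call $y$ admissible if, throughout the cycle,
\begin{equation}
|F|<\sqrt3,\qquad 3y+F'>0,\qquad 3+s>0. \label{adm}
\end{equation}
The first condition keeps the outer fluid Newtonian. The second makes $\sigma$
an increasing odd function of $b$, so that no hysteresis loop is traced. The
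third is needed for nonuniform disturbances.

Let $J(y)=\av F$ at fixed $y$. The averaged equation is
$\dot y=\varsigma yJ/\sqrt3$. By the averaging theorem~\cite{gh}, each simple
zero of $J$ gives, for large $f$, an exact solution of period $1/f$ within
$O(1/f)$ of that zero.

Such a state can be reached only by a finite disturbance. If the right side of
Eq.~(\ref{load}) never exceeds $3y+1$, the disk is Newtonian, $J>0$, and $y$
returns to $1$. A hole therefore requires both $a>g$ and
$\rho(a+g)H>2\sigma_c/\sqrt3$. Infinitesimal disturbances of the flat layer, of
any form, obey $\partial_t(y-1)=-b(y-1)/4$. They decay at the mean rate
$\bar b/4$, where $\bar b=\rho gH/\sigma_c$.

\emph{Stability of holes and fingers.} At an admissible zero of $J$, let
$\hat\mu=2\mu/(1+\mu)$. For $\kappa=1$, $\mu$, or $\hat\mu$, define
\begin{equation}
q_\kappa=\frac{F}{\sqrt3\,|1-y^2|}\,
\frac{s\,[3\mu(1+y^2)+2y^2]}{3\mu+s\kappa} \label{q}
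\end{equation}
and $\alpha_\kappa=\av{q_\kappa}$. The denominators are positive by
Eq.~(\ref{adm}), since $3\mu+s=\eta(3y+F')$ and $\hat\mu$ lies between $1$ and
$\mu$. We abbreviate $\alpha=\alpha_{\hat\mu}$ and set
\begin{gather*}
K_1=\Big\langle\frac{es\hat\mu}{3\mu+s\hat\mu}\Big\rangle,\qquad
K_2=\tfrac12\av{\hat\mu q_{\hat\mu}},\\
K_3=\frac32\Big\langle\frac{e\mu\hat\mu}{3\mu+s\hat\mu}\Big\rangle .
\end{gather*}

\textbf{Theorem 2.} \emph{Let $y\ne1$ be an admissible zero of $J$ with
$\alpha_1,\alpha_\mu,\alpha>0$ and}
\begin{equation}
2|K_3|+2|K_1K_2|/\alpha<\bar b. \label{dom}
\end{equation}
\emph{For all large $f$ there is a periodic solution (\ref{base}) of any mean
radius, with depth $y+O(1/f)$. If $y<1$, every infinitesimal disturbance decays
exponentially, apart from a shift or rescaling of the hole. If $y>1$, the same
holds for axisymmetric disturbances, but every azimuthal mode $m\ge2$ is
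unstable.}

We solve the linearized problem in the disk and outside it, match at the wall,
and then average. Scale lengths so that $R=1$, and mark perturbations with a
tilde. Let $\xi$ and $\chi$ be the relative depth perturbations inside and
outside. Following the base flow, each changes at the rate $-\tilde\theta$.
Place the wall at $r=1+\zeta\cos m\varphi$. Then $\dot\zeta$ is the amplitude
of the inner $\tilde u_r$ at $r=1$.

We measure $\xi$ and $\chi$ in $L^2$ and the wall displacement in $H^{1/2}$,
and we require square-integrable velocity gradients. Write
\begin{align*}
\xi&=\xi_m r^m\cos m\varphi+\xi_\perp,\\
\chi&=\chi_m r^{-m}\cos m\varphi+\chi_\perp,
\end{align*}
where $\perp$ denotes the part orthogonal to all square-integrable harmonic
functions. The term $\chi_m$ is present only for $m\ge2$, which we treat first.

(i) In the disk the base strain rate is isotropic, so to first order
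$\dot\gamma$ depends only on $\theta$. Hence
$\tilde{\mathsf N}=2\mu\tilde{\mathsf D}^\circ+\Pi\mathsf I$, where $\circ$
denotes the traceless part and
\begin{equation}
s\Pi=3\mu\tilde\theta+s(3\mu\theta-by^2)\xi. \label{const}
\end{equation}
Eliminating $b$ with Eq.~(\ref{bal}) shows that a relation
$\Pi=-\kappa\tilde\theta$ implies $\tilde\theta=q_\kappa\xi$.

The force balance is $\nabla\Pi+\mu\nabla^2\tilde{\mathbf u}=0$, so
$\Pi+\mu\tilde\theta$ is harmonic. Thus $\Pi_\perp=-\mu\tilde\theta_\perp$ and
$\dot\xi_\perp=-q_\mu\xi_\perp$. This part of the flow is $\nabla\Phi$ with
$\Phi=\partial_r\Phi=0$ at the wall. It produces neither velocity nor traction
there, and so decouples.

The remaining flow has harmonic divergence and is of the form
\begin{equation}
\begin{split}
\tilde u_r&=(c_1r^{m-1}+c_2r^{m+1})\cos m\varphi,\\
\tilde u_\varphi&=(-c_1r^{m-1}+c_3r^{m+1})\sin m\varphi .
\end{split}\label{modes}
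\end{equation}
The coefficients of $r^m\cos m\varphi$ in $\tilde\theta$ and $\Pi$ are
$\Theta=(m+2)c_2+mc_3$ and $p=2\mu(c_3-c_2)$. From the amplitudes at $r=1$ form
$U_\pm=\tilde u_r\pm\tilde u_\varphi$ and
$T_\pm=\tilde N_{rr}\pm\tilde N_{r\varphi}$. Differentiating
Eq.~(\ref{modes}) gives
\begin{equation}
T_+=p,\qquad T_-=2\mu X,\qquad \Theta=Y-\frac{p}{2\mu}, \label{in}
\end{equation}
where $X=(m-1)U_-$ and $Y=(m+1)U_+$.

(ii) Outside,
\begin{equation}
\tilde{\mathsf N}=2\tilde{\mathsf D}^\circ+3\tilde\theta\,\mathsf I
+\chi\,(2\mathsf D-b\mathsf I), \label{Nout}
\end{equation}
with $D_{\varphi\varphi}=-D_{rr}=e/r^2$. Split the flow into a free part, which
has $\chi=0$ and the actual wall amplitudes $V_\pm$, and a clamped part, which
is driven by $\chi$ and vanishes at the wall.

The free part is Eq.~(\ref{modes}) with $m\to-m$, $\mu=1$, and $p=3\Theta$.
With $v=\frac3{10}(m-1)V_-$, and omitting $\cos m\varphi$, it has
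\begin{align*}
\tilde\theta&=-\tfrac43 v\,r^{-m},\\
\tilde D^\circ_{rr}&=-(m+1)(\tfrac12V_+-v)\,r^{-m-2}-mv\,r^{-m}.
\end{align*}
Its tractions are $-2(m+1)V_+$ and $-\frac65(m-1)V_-$.

The tractions of the clamped part follow by reciprocity. Contract the last term
of Eq.~(\ref{Nout}) with the free strain rate and integrate over $r>1$. The
harmonic part of $\chi$ contributes $\pi\chi_m(eV_++bV_-/5)$. This must equal
the work $-\frac\pi2(T_+V_++T_-V_-)$ of the clamped tractions, for all $V_\pm$.
Up to terms in $\chi_\perp$, the total outer tractions are therefore
\begin{equation}
\begin{split}
T_+^{\rm o}&=-2(m+1)V_+-2e\chi_m,\\
T_-^{\rm o}&=-\tfrac65(m-1)V_--\tfrac25 b\chi_m .
\end{split}\label{out}
\end{equation}

For the clamped flow driven by $-b\chi\mathsf I$ we have
$\Pi=3\tilde\theta-b\chi$. As in step (i), $\Pi=-\tilde\theta$ for the $\perp$
part. For the harmonic part, the last of Eqs.~(\ref{in}) with zero wall
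velocity gives $\Pi=-2\tilde\theta$. Hence
\begin{equation}
\dot\chi_\perp=-\frac b4\chi_\perp,\qquad
\dot\chi_m=\frac25(m-1)V_--\frac b5\chi_m, \label{chi}
\end{equation}
apart from the clamped flow driven by $2\chi\mathsf D$. That contribution is
$e(t)$ times a fixed bounded operator acting on $\chi$. It drops out on
averaging, because $\av e=0$. Thus $\chi_\perp$ decays on its own at the rate
$\bar b/4$, and the terms in $\chi_\perp$ omitted from Eq.~(\ref{out}) do not
affect the averaged spectrum.

(iii) Expanding Eqs.~(\ref{base}) and (\ref{outer}) about the displaced wall,
whose normal is $\mathbf e_r+m\zeta\sin m\varphi\,\mathbf e_\varphi$, gives
\begin{equation}
V_\pm=U_\pm+2e\zeta,\qquad T_\pm=T^{\rm o}_\pm+4e(1\pm m)\zeta .
\end{equation}
Put $Z=(m-1)\zeta$. Equations~(\ref{in}) and (\ref{out}) then yield
\begin{gather}
X=-\frac{16eZ+b\chi_m}{5\mu+3}, \label{X}\\
p=-2(Y+e\chi_m)=-\hat\mu(\Theta+e\chi_m), \label{p}
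\end{gather}
and Eq.~(\ref{const}) gives
\begin{equation}
\Theta=q_{\hat\mu}\xi_m-\frac{es\hat\mu}{3\mu+s\hat\mu}\,\chi_m .
\end{equation}
The amplitudes evolve by Eq.~(\ref{chi}), $\dot\xi_m=-\Theta$, and
$\dot Z=(X+\nu Y)/2$, where $\nu=(m-1)/(m+1)$. The averaged evolution matrix
for $(\chi_m,Z,\xi_m)$ is
\begin{equation}
\begin{pmatrix}
-\frac15(\bar b+2B)&-\frac{32}5E&0\\[2pt]
\frac12(\nu K_3-B)&-8E&\frac12\nu K_2\\[2pt]
K_1&0&-\alpha
\end{pmatrix}, \label{M}
\end{equation}
where
\begin{equation}
E=\Big\langle\frac{e}{5\mu+3}\Big\rangle,\quad
B=\Big\langle\frac{b}{5\mu+3}\Big\rangle=\frac{16E}{5(1-y^2)} .
\end{equation}
The last equality follows from Eq.~(\ref{bal}) and $\av e=0$. The mode number
enters only through $\nu\in[\frac13,1)$.

For $m=0$ and $m=1$, $\zeta$ is a rescaling or a shift and does not feed back.
In these modes $\chi=\chi_\perp$, and the free outer flow has no divergence. Up
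to terms in $\chi_\perp$, the outer flow $\tilde u_r\propto1/r$ gives
$p=-\Theta$ for $m=0$, and Eq.~(\ref{p}) gives $p=-\hat\mu\Theta$ for $m=1$. So
$\xi_0$, $\xi_1$, and $\xi_\perp$ decay at the rates $\alpha_1$, $\alpha$, and
$\alpha_\mu$. In particular, $\alpha_1>0$ says that the zero of $J$ is simple
and attracting.

(iv) The weight $1/(5\mu+3)$ is nonincreasing in $|z|$. It is not constant,
since a Newtonian disk has $J>0$. The Lemma with $\Psi=F$ gives
$\av{F/(5\mu+3)}<0$. Because $e=-\varsigma F/(2\sqrt3)$,
\begin{equation}
E>0\ \text{for holes},\qquad E<0\ \text{for fingers}, \label{sign}
\end{equation}
and $B>0$ for both. The characteristic polynomial of the matrix (\ref{M}) is
$(\lambda+\alpha)(\lambda^2+S\lambda+c)+d$, with
\begin{gather*}
S=\tfrac15(\bar b+2B)+8E,\qquad c=\tfrac85E(\bar b+2\nu K_3),\\
d=\tfrac{16}5\nu EK_1K_2 .
\end{gather*}
By Eq.~(\ref{dom}), $c$ has the sign of $E$, and $|d|<\alpha|c|$.

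For a finger the constant term $\alpha c+d$ is negative, so there is a positive
root. For a hole all coefficients are positive, and
$S^2\ge\frac{32}5E\bar b>c$. Therefore
\[
(\alpha+S)(\alpha S+c)-\alpha c>\alpha S^2>\alpha c>d,
\]
which is the remaining Routh-Hurwitz condition. All roots have negative real
part. Both conclusions hold on the closed interval $\frac13\le\nu\le1$, and
hence uniformly in $m$.

(v) It remains to pass to finite $f$. The amplitudes $\chi_m$, $Z$, and $\xi_m$
each carry a weight of order $1/m$ in the squared norm. The formulas above thus
define a bounded evolution operator $L_0(t)$ at fixed $y$ and $R$.

On the periodic solution, $y$ and $R$ vary by $O(1/f)$. Label the inner fluid
by $r/R$ and the outer fluid by $r^2-R^2$, which removes advection by the base
flow. The outer problem is coercive by Korn's inequality, and in these labels
its coefficients change uniformly by $O(1/f)$. So do its solution operators,
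and so do the explicit inner coefficients. The true evolution operator is
therefore $L_0(t)+O(1/f)$ in norm.

One cycle acts as $1+\av{L_0}/f+O(f^{-2})$. A whole number of cycles of bounded
total duration $t$ acts as $\exp(t\av{L_0})+O(1/f)$. For a hole, with shifts
and rescalings removed, this is a strict contraction if $t$ and then $f$ are
large. For a finger, the isolated eigenvalue outside the unit circle in each
mode $m\ge2$ survives the perturbation. This proves Theorem~2.

The sign in Eq.~(\ref{sign}) has a simple origin. By Eq.~(\ref{X}), an
expanding wall becomes rounder and a contracting wall becomes more distorted.
Both effects weaken when the disk is stiff. A hole contracts during the
stronger stroke, when the disk is on balance stiffer, so rounding wins. A
finger contracts during the weaker stroke, so distortion wins.

The disk crosses the falling branch of the flow curve in every cycle. Within
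the sheet equations this causes no fast instability. Suppose that $\ln\eta$
relaxes to its steady value at the current stress in a short time $t_r$. At
fixed depth a viscosity perturbation gives
$\Pi=3\mu(\tilde\theta+\theta\tilde\eta/\eta)=-\kappa\tilde\theta$. It then
decays at the rate $(3\mu+s\kappa)/[(3\mu+\kappa)t_r]$, which is positive by
Eq.~(\ref{adm}).

\emph{Shear thickening and depth selection.} In the Wyart-Cates
model~\cite{wc}, $\eta\propto(\phi_J-\phi)^{-2}$ at volume fraction $\phi$. The
jamming fraction $\phi_J=\ell\phi_0+(1-\ell)\phi_1$ interpolates between its
frictionless and frictional values, where $\ell(|\sigma|)$ is the fraction of
lubricated contacts. Thus
\begin{equation}
F=\sigma\Big(\frac{\ell+\epsilon}{1+\epsilon}\Big)^2,\qquad
\epsilon=\frac{\phi_1-\phi}{\phi_0-\phi_1}>0 . \label{WC}
\end{equation}
Let $\ell$ be smooth, positive, and nonincreasing, with $\ell=1$ for
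$\sigma\le1$. Assume that $\sigma\ell^2<\sqrt3$ and $-\sigma\ell'/\ell<2$ for
all $\sigma>0$, and that
\begin{equation}
\ell=A\sigma^{-\beta}\ \text{ for large }\sigma,\qquad 1<\beta<\tfrac32 .
\end{equation}
An example is $\ell=\min(1,\sigma^{-\beta})$ with the corner rounded. Define
$y_0=\frac13\max[-(\sigma\ell^2)']$, which is less than $1$. A long
intermediate range with $\ell\propto\sigma^{-1/2}$, that is, a plateau in shear
rate, makes $y_0$ as small as we please. Finally, put
$\sigma_\epsilon=(A/\epsilon)^{1/\beta}$ and
\begin{equation}
x_*^{\beta}=\frac{\sqrt{I_{1-\beta}^2-z_0I_{1-2\beta}}-I_{1-\beta}}{z_0}.
\label{xstar}
\end{equation}
This is positive, since $I_{1-2\beta}<0$ by Eq.~(\ref{In}).

\textbf{Theorem 3.} \emph{Fix $a/g>1$, and choose $H$ so that
$\Gamma=\sqrt3\,x_*\sigma_\epsilon\sigma_c/(\rho aH)$ is fixed as
$\epsilon\to0$. Let}
\begin{equation}
y_\pm=\sqrt{1+\Gamma^2}\pm\Gamma, \label{depth}
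\end{equation}
\emph{and suppose that $y_->y_0$. For all small $\epsilon$, and then all large
$f$, the layer supports an exact periodic hole of relative depth $y_-+o(1)$ and
an exact periodic finger of relative height $y_++o(1)$. The hole is linearly
stable up to shifts and rescalings. The finger is unstable in every mode
$m\ge2$.}

We check the hypotheses of Theorem~2. Let $y$ range over a compact subset of
$(y_0,\infty)$ that excludes $1$. From Eq.~(\ref{WC}),
$s\ge1+2\sigma\ell'/\ell$, and $F'\to(\sigma\ell^2)'$ uniformly as
$\epsilon\to0$. So $3+s$ and $3y+F'$ are bounded below by a positive constant,
and the same is true of $(3\mu+s\kappa)/\mu$.

Write $\sigma=\sigma_\epsilon x$. Equation~(\ref{load}) becomes
\begin{equation}
x=\frac{x_1z}{1+1/(3\mu)},\qquad x_1=x_*\frac{|y^{-1}-y|}{2\Gamma}.
\end{equation}
Since $\mu\ge y$, the ratio $x/z$ lies between positive constants. For each
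$z\ne0$ it follows that $\mu\to\infty$ and $x\to x_1z$, and that
\begin{gather*}
F/(\epsilon^2\sigma_\epsilon)\to\mathcal F(x)=x(1+|x|^{-\beta})^2,\\
s\to s_\infty(x)=1-2\beta/(1+|x|^\beta).
\end{gather*}
Also $\epsilon^2\sigma_\epsilon\to0$, so $F-\sigma\ell^2\to0$ uniformly over
the stresses visited. Hence $|F|<\sqrt3$, and $y$ is admissible.

Because $\ell\le C|\sigma|^{-\beta}$ at all stresses,
$|F|/(\epsilon^2\sigma_\epsilon)$ is bounded by a multiple of
$|z|+|z|^{1-2\beta}$. This bound is integrable against $|k|$ for
$\beta<\frac32$. Dominated convergence then gives, for a bounded continuous
weight $w(1/\mu,s)$,
\begin{equation}
\frac{\av{Fw}}{\epsilon^2\sigma_\epsilon}\to
\av{\mathcal F(x_1z)\,w(0,s_\infty(x_1z))}. \label{lim}
\end{equation}
The argument applies along any convergent sequence of values of $y$, so the
limit is uniform in $y$.

With $w=1$, we find that $J/(\epsilon^2\sigma_\epsilon)$ tends to
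\begin{equation}
x_1^{1-2\beta}\big(z_0x_1^{2\beta}+2I_{1-\beta}\,x_1^\beta+I_{1-2\beta}\big).
\label{j}
\end{equation}
This is negative for $x_1<x_*$ and positive for $x_1>x_*$. Hence $J$ has zeros
that tend to the roots $y_\pm$ of $|y^{-1}-y|=2\Gamma$.

Next take $w$ to be the second fraction in Eq.~(\ref{q}). It is bounded. Its
limit is $(1+y^2)s_\infty$ for $\kappa=1$ or $\hat\mu$, and
$3(1+y^2)s_\infty/(3+s_\infty)$ for $\kappa=\mu$. Both limits increase strictly
with $|z|$, and $\av{\mathcal F(x_*z)}=0$. By the Lemma, each
$\alpha_\kappa/(\epsilon^2\sigma_\epsilon)$ has a positive limit.

Finally, Eq.~(\ref{lim}) gives $K_i=O(\epsilon^2\sigma_\epsilon)$. The left
side of Eq.~(\ref{dom}) therefore tends to zero, while
$\bar b=\sqrt3z_0x_*\sigma_\epsilon/\Gamma\to\infty$. Theorem~2 applies, and
the proof is complete.

The inequalities used are strict, so the stable hole occupies an open range of
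$a$, $H$, and $\phi$. Every zero of $J$ near $y_-$ is attracting, so there is
only one. By the sign of Eq.~(\ref{j}), all cylindrical craters with depths in
a given closed subinterval of $(y_0,1)$ evolve to this same depth when
$\epsilon$ is small and $f$ is large.

Equation~(\ref{lim}) also gives $E=o(\epsilon^2\sigma_\epsilon)$, and the
unstable root for a finger is $8|E|[1+o(1)]$. This is much smaller than
$\alpha_1$. A finger thus settles to its height much faster than it loses its
shape.

The bound $\beta>1$ cannot be relaxed in this limit. For $\frac12<\beta\le1$
the flow curve is still S-shaped, but Eq.~(\ref{In}) makes expression
(\ref{j}) positive for every $x_1$.

\emph{Conclusions.} A fluid with no memory and no elasticity can sustain a
stable circular hole in a vibrated sheet. The floor of the hole is sheared
faster than its surroundings, so it alone thickens, and it resists the closing
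stroke more than the opening stroke. The same mechanism raises fingers. The
model reproduces four qualitative features reported in Ref.~\cite{merkt}: a
minimum acceleration, the need for a finite disturbance, round holes that
oscillate with the drive, and fingers that are long-lived but unstable. For a
layer on a lubricated base it predicts Eq.~(\ref{depth}). In particular, the
floor thickness times the finger height tends to $H^2$.

We do not claim a quantitative theory of the original experiment. Its holes are
about as wide as they are deep and reach the base, its fingers are slender, and
inertia and basal friction are present. The exponent $\beta>1$ is also steeper
than the value $\beta=1$ used in Ref.~\cite{hou}. The sheet equations resolve
neither banding across the depth nor the flow inside the wall, and they have no
horizontal length scale, so they select the depth of a hole but not its radius.
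Whether inertia and the exchange of fluid through the wall fix the radius, and
what sets the acceleration at which a hole delocalizes, remain open.

\end{document}
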